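\documentclass[leqno,10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\define}[1]{\textbf{\boldmath #1}}
\newcommand{\rH}{\widetilde{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\begin{center}
{\Large Forcing Higher-Multiplicity Intersections}
\vskip 0.1in
{\Large Topological Tverberg Theorems Beyond Prime Powers}
\vskip 0.15in
Claude. Autonomous unpublished manuscript
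\end{center}

\begin{abstract}
Let $N_r(d)$ be the least $N$ such that every continuous map from the $N$-simplex to $\R^d$ identifies points from $r$ pairwise disjoint faces. For prime powers $r$ this number equals $(r-1)(d+1)$. For all other $r$, the work of Mabillard and Wagner, \"Ozaydin, and Frick shows that it is larger once $d$ is large. The known upper bounds that hold uniformly in $d$ all require a prime power close to $r$ or a prime close to $2r$, and so they are only as good as our knowledge of prime gaps.

We prove a \emph{product theorem}, according to which a large prime \emph{factor} suffices: if $r=bp$ with $p\geq b^2$ prime, then $N_r(d)\leq (r+b^2+b)(d+1)$. It follows, unconditionally, that
\[
N_r(d)\leq \big(r+2\log^{2.2} r\big)(d+1)\qquad\text{for all } d\geq 1
\]
for almost all $r$; the error term available before was a fixed power of $r$. For all large $r$ we obtain the error term $2\sqrt r\,\log^{1.39}r$, which is within a logarithmic factor of what the Riemann hypothesis would give through prime gaps. The main tool is a \emph{sweeping trick}, which lets a Borsuk--Ulam argument at the prime $p$ produce $b$ disjoint objects although $b$ is not a power of $p$.

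We also show that $N_r(d)\leq r(d+1)-2$ whenever $r+1$ is a prime power. This disproves the formula $N_r(d)=r(d+1)-1$ conjectured by Blagojevi\'c, Frick, and Ziegler for $d>r$ and $r$ not a prime power, already for $r=6$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Let $\sigma^N$ be the $N$-dimensional simplex, let $f\colon \sigma^N\to\R^d$ be continuous, and let $r\geq 2$. A point $y\in\R^d$ is an \define{$r$-Tverberg point} of $f$ if it lies in the images of $r$ pairwise disjoint faces of $\sigma^N$. Following \cite{BFZ}, we write $N_r(d)$ for the least $N$ such that every continuous map $\sigma^N\to\R^d$ has an $r$-Tverberg point, and we call it the \define{topological Tverberg number}.

Mabillard and Wagner \cite{MW} developed a method for removing $r$-Tverberg points, which led to lower bounds on $N_r(d)$ when $r$ is not a prime power. The present paper is about the limits of any such method, that is, about upper bounds for these $r$; see Theorems~\ref{thm:main}, \ref{thm:product}, and~\ref{thm:minus-two} below.

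\subsection{Topological Tverberg Numbers}
\label{sec:numbers}

For affine maps, the dimension $N=(r-1)(d+1)$ is necessary and sufficient, by Tverberg's theorem \cite{Tverberg}. Hence $N_r(d)\geq (r-1)(d+1)$, and the \emph{topological Tverberg conjecture} predicted equality. Equality holds if $r$ is a prime (B\'ar\'any, Shlosman, and Sz\H{u}cs \cite{BSS}) or a prime power (\"Ozaydin \cite{Ozaydin}, Volovikov \cite{Volovikov}).

For every other $r$ it fails in high dimensions. This was first shown by Frick \cite{Frick}, who combined the $r$-fold Whitney trick of Mabillard and Wagner with a theorem of \"Ozaydin and a reduction that also appears in work of Gromov \cite{Gromov}; see \cite{MW,BFZ,AMSW} for this and for counterexamples in lower dimensions. Avvakumov, Karasev, and Skopenkov \cite{AKS} later proved
\[
N_r(d)\geq r\Big(d+1-\Big\lceil \frac{d+2}{r+1}\Big\rceil\Big)-1
\qquad (r \text{ not a prime power}).
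\]
It remains to understand how large the failure can be. The following answer has been proposed \cite[Conj.~5.5]{BFZ}.

\begin{conjecture}[\textbf{Blagojevi\'c--Frick--Ziegler}]
\label{conj:BFZ}
If $r$ is a prime power or $d\leq r$, then $N_r(d)=(r-1)(d+1)$. In all other cases, $N_r(d)=r(d+1)-1$.
\end{conjecture}

\paragraph{Earlier upper bounds.}
If $q\geq r$ is a prime power, one can apply the theorem for $q$ faces and discard $q-r$ of them. This gives \cite[Thm.~5.1]{BFZ}
\begin{equation}
\label{eq:old}
N_r(d)\leq (q-1)(d+1)-(q-r).
\end{equation}
Frick and Sober\'on \cite{FS} announced the conjectured upper bound
\begin{equation}
\label{eq:weak}
N_r(d)\leq r(d+1)-1
\end{equation}
for all $r$ and $d$, but an erratum in the revised version of their paper reports that the proof is incomplete. Their separate proof of \eqref{eq:weak} in the case that $2r+1$ is prime, which builds on Vu\v{c}i\'c and \v{Z}ivaljevi\'c \cite{VZ}, is not affected.

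To bound $N_r(d)$ by $(r+h)(d+1)$ for all $d$ with these results, one needs a prime power at distance $O(h)$ above $r$ or a prime at distance $O(h)$ above $2r$. The published unconditional results on primes allow $h=O(r^{0.525})$ for all $r$ \cite{BHP} and $h=O(r^{1/20+\varepsilon})$ for almost all $r$ \cite{Jia}.\footnote{Such exponents have been lowered slightly in recent preprints, for instance from $0.525$ to $0.52$; see the introduction of \cite{Li}. To our knowledge, it is open whether almost all intervals $[x,x+x^{o(1)}]$ contain a prime. The Riemann hypothesis would give $h=O(\sqrt r\log r)$ for all $r$ \cite{Cramer} and $h=O(\log^{2+\varepsilon}r)$ for almost all $r$ \cite{Selberg}.}

\paragraph{New upper bounds.}
Our main result says that, for almost all $r$, the factor $r-1$ in the topological Tverberg conjecture is correct up to a polylogarithmic additive term, in all dimensions simultaneously.

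\begin{theorem}[\textbf{Upper Bounds Beyond Prime Gaps}]
\label{thm:main}
\mbox{}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a constant $\delta>0$ such that all but $O(R/\log^{\delta}R)$ of the integers $2\leq r\leq R$ satisfy
\[
N_r(d)\leq \big(r+2\log^{2.2} r\big)(d+1)\qquad\text{for all } d\geq 1.
\]
\item Every sufficiently large integer $r$ satisfies
\[
N_r(d)\leq \big(r+2\sqrt r\,\log^{1.39} r\big)(d+1)\qquad\text{for all } d\geq 1.
\]
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{thm:main} from known results on integers with a large prime factor and from the following topological statement. Both theorems are proved in Section~\ref{sec:product}.

\begin{theorem}[\textbf{Product Theorem}]
\label{thm:product}
Let $p$ be an odd prime, let $2\leq b\leq p$, and let $d\geq 1$. Then
\[
N_{bp}(d)\ \leq\ \frac{(p-1)(p+2)}{\lfloor p/b\rfloor}\,(d+1).
\]
\end{theorem}

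\begin{corollary}
\label{cor:product}
Let $r=bp$, where $p$ is a prime and $b\geq 1$, and let $d\geq 1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p\geq b^2$, then $N_r(d)\leq (r+b^2+b)(d+1)$.
\item If $p\equiv 1 \pmod b$, then $N_r(d)\leq (r+2b)(d+1)$.
\end{enumerate}
\end{corollary}

For example, $(r-1)(d+1)\leq N_r(d)\leq (r+4)(d+1)$ whenever $r$ is twice an odd prime, however far away the next prime power may be.

\begin{remarks}
\mbox{}
\begin{enumerate}
\item These results fall short of \eqref{eq:weak}. We neither prove nor refute that inequality for general $r$; see Section~\ref{sec:open}.
\item For Kneser hypergraphs \cite{AFL} and for necklace splitting \cite{Alon}, composite multiplicities reduce to their prime factors with no loss. The counterexamples above rule out a lossless reduction for Tverberg points. The difficulty is to make different groups of $p$ faces meet in the \emph{same} point. For an earlier statement about composite $r$ that treats the faces in groups, see \cite{MSS}.
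\end{enumerate}
\end{remarks}

\paragraph{Counterexamples to the Blagojevi\'c--Frick--Ziegler conjecture.}
If $r+1$ is a prime power, then \eqref{eq:old} gives exactly the value $r(d+1)-1$ of Conjecture~\ref{conj:BFZ}. Whether this value is optimal was left open in \cite{BFZ,FS}. We show that for these $r$ it never is.

\begin{theorem}
\label{thm:minus-two}
Let $r\geq 2$ be such that $r+1$ is a prime power. Then $N_r(d)\leq r(d+1)-2$ for all $d\geq 1$.
\end{theorem}

Thus Conjecture~\ref{conj:BFZ} fails in every dimension $d>r$ for the infinitely many multiplicities $r=6,10,12,15,18,\dots$ that precede a prime power without being one. The smallest instance is $N_6(7)\leq 46$, against the conjectured value $47$. For $d=1$, the theorem matches the affine lower bound. It is proved in Section~\ref{sec:BFZ}, independently of Theorem~\ref{thm:product}.

\subsection{A Sweeping Trick}
\label{sec:intro-sweep}

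To find $bp$ intersecting faces, we would like to choose $b$ disjoint sets of vertices, which we call \emph{blocks}, find a $p$-Tverberg point in each block, and vary the blocks until these $b$ points agree. The Tverberg point of a block is detected only modulo $p$, so the symmetry among the $b$ blocks is of no use for the last step.

Instead, we arrange $p$ blocks around a circle and allow them to overlap, asking only that any $b$ \emph{consecutive} blocks be pairwise disjoint. The symmetry among the blocks is then again $\Z_p=\Z/p\Z$. Circular arrangements of this kind, with single faces in place of blocks, were introduced by Frick and Sober\'on \cite{FS}.

\begin{definition}[\textbf{Schedules}]
\label{def:schedule}
Fix integers $2\leq b\leq p$ and a finite set $V$. A \define{window} is a set of the form $\{i,i+1,\dots,i+b-1\}\subseteq\Z_p$. A set $I\subseteq \Z_p$ is \define{stable} if every window contains at most one element of $I$. A \define{schedule} is a set $S\subseteq V\times\Z_p$ such that
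\[
S^v:=\{i\in\Z_p\mid (v,i)\in S\}
\]
is stable for every $v\in V$. We write $P_k$ for the set of schedules with at least $k$ elements, partially ordered by inclusion, and $\|P_k\|$ for its order complex.
\end{definition}

We read $(v,i)\in S$ as saying that the vertex $v$ belongs to the $i$-th block. A stable set has at most $a:=\lfloor p/b\rfloor$ elements, so a schedule has at most $a|V|$ elements.

\begin{theorem}[\textbf{Sweeping Trick}]
\label{thm:sweep}
For every $k\leq a|V|$, the inclusion $\|P_k\|\hookrightarrow\|P_{k-2}\|$ is nullhomotopic.
\end{theorem}

In other words, each additional parameter in a family of schedules costs two elements. If every block were a single face, this factor of two would double the number of vertices that we need. With $p$ faces in each block, only $(p-1)(d+1)$ of the $(p^2-1)(d+1)$ equations to be solved compare different blocks, and only these are paid for twice.

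\subsection{Future Work and Open Problems}
\label{sec:open}

\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{The conjectured upper bound.} Does \eqref{eq:weak} hold for all $r$ and $d$? The first multiplicity not covered by known results is still $r=34$. It would already be interesting to know whether $N_r(d)\leq (r+C)(d+1)$ for an absolute constant $C$.
\item \textbf{Exceptional multiplicities.} Can the exceptional set in Theorem~\ref{thm:main}~(a) be removed without an unproved hypothesis on primes? Our method needs an integer near $r$ with a very large prime factor, so this seems to require a further topological idea.
\item \textbf{Exact values.} What is $N_6(d)$ for large $d$? By Theorem~\ref{thm:minus-two}, it is at most $6d+4$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

\subsection{Tools from Combinatorial Topology}
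\label{sec:tools}

We use the following standard facts; see \cite{Bjorner,Matousek}.

\paragraph{Order homotopies.}
The \define{order complex} $\|P\|$ of a finite poset $P$ is the simplicial complex whose simplices are the chains in $P$. An order-preserving map $P\to Q$ induces a simplicial map $\|P\|\to\|Q\|$.

\begin{lemma}[{\cite[Thm.~10.11]{Bjorner}}]
\label{lem:order}
If $\varphi,\psi\colon P\to Q$ are order-preserving and $\varphi(x)\leq\psi(x)$ for all $x\in P$, then the induced maps $\|P\|\to\|Q\|$ are homotopic.
\end{lemma}

\paragraph{Joins.}
The join of $k\geq 1$ nonempty finite discrete sets has dimension $k-1$ and is $(k-2)$-connected. With field coefficients, if the reduced homology of a finite complex $K$ is concentrated in degree $0$, then that of the $k$-fold join $K^{*k}$ is concentrated in degree $k-1$, and
\begin{equation}
\label{eq:join}
\rH_{k-1}(K^{*k})\cong \rH_0(K)^{\otimes k},
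\end{equation}
naturally in $K$.

\paragraph{Equivariant extension.}
Suppose that a finite group $G$ acts on a CW complex by freely permuting its cells. An equivariant map on the $(j-1)$-skeleton extends equivariantly to the $j$-skeleton as soon as it extends over one $j$-cell from each orbit. We write
\[
E_k:=(\Z_p)^{*(k+1)}
\]
for the standard $k$-dimensional, $(k-1)$-connected free $\Z_p$-complex, where $p$ is a prime.

\subsection{Configuration Spaces of Overlapping Faces}
\label{sec:testmap}

Let $V$ be the vertex set of $\sigma^N$, and let $G$ be a finite abelian group. A set $\tau\subseteq V\times G$ encodes a family of (possibly empty) faces of $\sigma^N$, indexed by $G$:
\[
\tau_g:=\{v\in V\mid (v,g)\in\tau\},\qquad g\in G.
\]
The group $G$ acts on $V\times G$ by translation in the second factor.

\begin{definition}
\label{def:admissible}
A $G$-invariant simplicial complex $X$ with vertices in $V\times G$ is \define{$r$-admissible} if, for every simplex $\tau$ of $X$, there are $r$ distinct elements $g_1,\dots,g_r\in G$ such that $\tau_{g_1},\dots,\tau_{g_r}$ are pairwise disjoint.
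\end{definition}

Let $W_G$ be the space of functions $G\to\R$ with sum zero, with $G$ acting by translation, and let $S(W_G^{\oplus m})$ be the unit sphere in the sum of $m$ copies of $W_G$. This sphere has dimension $(|G|-1)m-1$ and no point fixed by all of $G$. The next lemma uses the usual test map, applied to overlapping faces as in \cite[Sec.~4]{FS}.

\begin{lemma}[\textbf{Test Map}]
\label{lem:test}
Let $X$ be $r$-admissible. If some continuous map $f\colon\sigma^N\to\R^d$ has no $r$-Tverberg point, then there is a $G$-equivariant map $X\to S(W_G^{\oplus(d+1)})$.
\end{lemma}

\begin{proof}
Let $x\in X$ have barycentric coordinates $x_{v,g}$, and put $\lambda_g:=\sum_{v}x_{v,g}$. If $\lambda_g>0$, define
\[
z_g:=\frac{1}{\lambda_g}\sum_{v\in V}x_{v,g}\,v\ \in\ \sigma^N,
\qquad
\Phi_g(x):=\big(\lambda_g,\ \lambda_g f(z_g)\big)\in\R^{d+1}.
\]
If $\lambda_g=0$, put $\Phi_g(x):=0$. Since $f$ is bounded, $\Phi=(\Phi_g)_{g\in G}\colon X\to(\R^{d+1})^G$ is continuous, and it is equivariant by construction.

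Suppose that all $\Phi_g(x)$ are equal. Then $\lambda_g=1/|G|$ for all $g$, and all points $f(z_g)$ coincide. If $\tau$ is the smallest simplex of $X$ containing $x$, then $z_g$ lies in the face $\tau_g$. By admissibility, $f$ has an $r$-Tverberg point, a contradiction. Therefore the orthogonal projection of $\Phi(x)$ to $W_G^{\oplus(d+1)}$ is never zero, and we can normalize it.
\end{proof}

\subsection{Two Borsuk--Ulam-Type Theorems}
\label{sec:BU}

For Theorem~\ref{thm:minus-two} we need the following special case of Volovikov's lemma.\footnote{In \cite{Volovikov}, the domain is also assumed to have no fixed point. If it has one, then the conclusion is immediate.}

\begin{lemma}[\textbf{Volovikov} \cite{Volovikov}]
\label{lem:volovikov}
Let $p$ be a prime and $G=(\Z_p)^\ell$. Let $X$ be a finite simplicial $G$-complex with $\rH_i(X;\F_p)=0$ for all $i\leq n$. Then there is no equivariant map from $X$ to an $n$-dimensional sphere on which $G$ acts orthogonally and without a common fixed point.
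\end{lemma}

For Theorem~\ref{thm:product} we need a version in which the domain is a product. Its proof is a standard computation of a characteristic class, which we include.

\begin{lemma}
\label{lem:BU-product}
Let $p$ be an odd prime, $G=\Z_p\times\Z_p$, and $m\geq 1$. Put
\[
t=(p-1)m,\qquad s=p(p-1)m,
\]
and let $G$ act on $E_t\times E_s$ factor by factor. Then there is no equivariant map $E_t\times E_s\to S(W_G^{\oplus m})$.
\end{lemma}

\begin{proof}
All cohomology is with coefficients in $\F_p$. Let $u\in H^2(B\Z_p)$ be the first Chern class of the standard character of $\Z_p$; all powers of $u$ are nonzero. Since $E_k$ is $(k-1)$-connected, a model of $B\Z_p$ is obtained from $L_k:=E_k/\Z_p$ by attaching cells of dimension greater than $k$. Hence $H^k(B\Z_p)\to H^k(L_k)$ is injective.

Let $x,y\in H^2(L_t\times L_s)$ be the pullbacks of $u$ from the two factors. The numbers $t$ and $s$ are even. By the K\"unneth formula, and because $\dim L_t=t$, we have
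\begin{equation}
\label{eq:xy}
x^{t/2}\,y^{s/2}\neq 0,\qquad x^{t/2+1}=0.
\end{equation}

Let $\C_{\alpha,\beta}$ be the representation in which $(i,h)\in G$ acts on $\C$ by $\zeta^{\alpha i+\beta h}$, where $\zeta=e^{2\pi\sqrt{-1}/p}$. As a real representation, $W_G$ is the direct sum of the $\C_{\alpha,\beta}$, with one index chosen from each pair $\pm(\alpha,\beta)\neq(0,0)$. There are $(p-1)/2$ summands with $\beta=0$ and $p(p-1)/2$ summands with $\beta\neq0$. The vector bundle
\[
(E_t\times E_s)\times_G W_G^{\oplus m}\ \longrightarrow\ L_t\times L_s
\]
is therefore a sum of complex line bundles, and its Euler class is $\pm\prod(\alpha x+\beta y)^m$, the product being taken over the chosen indices. The factors with $\beta=0$ multiply to a nonzero scalar multiple of $x^{t/2}$. By the second part of \eqref{eq:xy}, we may then replace every other factor $\alpha x+\beta y$ by $\beta y$. So the Euler class is a nonzero scalar multiple of $x^{t/2}y^{s/2}$, and it does not vanish. An equivariant map as in the statement would give a nowhere zero section of the bundle, which is impossible.
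\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sweeping Trick}
\label{sec:sweep}

In this section we prove Theorem~\ref{thm:sweep}. Throughout, $2\leq b\leq p$, $a=\lfloor p/b\rfloor$, and $n=|V|$. We proceed in two steps.
\begin{enumerate}
\item[\ref{sec:one-set}] We move a gap once around the circle $\Z_p$. Ahead of the gap we keep a given stable set, and behind it we lay down a fixed standard one. At most two elements are missing at any time.
\item[\ref{sec:all-sets}] We do this for one vertex $v\in V$ after another. The losses do not accumulate, because the standard stable set is as large as possible.
\end{enumerate}

\subsection{Sweeping a Single Stable Set}
\label{sec:one-set}

Identify $\Z_p$ with $\{0,1,\dots,p-1\}$, and write $[k,\ell]$ for the set of integers $i$ with $k\leq i\leq\ell$, which is empty if $k>\ell$. A nonempty set is stable if and only if the gaps between its cyclically consecutive elements are all at least $b$. These gaps add up to $p$, which explains the bound $|I|\leq a$. The bound is attained by the \define{standard stable set}
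\[
I_*:=\{0,b,\dots,(a-1)b\}.
\]
For a stable set $I$ and $0\leq j\leq a-1$, define
\begin{align*}
A_j(I)&:=\{\ell b\mid 0\leq \ell<j\}\ \cup\ \big(I\cap[(j+1)b,\ p-b]\big),\\
B_j(I)&:=A_j(I)\cup\{jb\}.
\end{align*}

\begin{lemma}
\label{lem:one-set}
The maps $A_j$ and $B_j$ preserve inclusions, and every stable set $I$ satisfies the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sets $A_j(I)$ and $B_j(I)$ are stable.
\item They have at least $|I|-2$ elements.
\item $I\supseteq A_0(I)\subseteq B_0(I)\supseteq A_1(I)\subseteq B_1(I)\supseteq\dots\supseteq A_{a-1}(I)\subseteq B_{a-1}(I)=I_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
That inclusions are preserved is clear from the formulas.

(a) Since $jb\leq(a-1)b\leq p-b$, the set $B_j(I)$ lies in $[0,p-b]$. So the gap from its largest element around to $0$ is at least $b$. All other gaps are at least $b$ by construction and because $I$ is stable. Thus $B_j(I)$ is stable, and so is its subset $A_j(I)$.

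(b) The complement of $[(j+1)b,\,p-b]$ in $\Z_p$ is contained in $[0,(j+1)b-1]\cup[p-b,\,p-1]$, which is a union of $j+2$ windows. It therefore contains at most $j+2$ elements of $I$. Hence
\[
|B_j(I)|\geq|A_j(I)|\geq j+\big(|I|-(j+2)\big)=|I|-2.
\]

(c) The inclusions follow from the definitions. Since $p<(a+1)b$, the interval $[ab,\,p-b]$ is empty, and so $B_{a-1}(I)=I_*$.
\end{proof}

\subsection{Proof of the Sweeping Trick}
\label{sec:all-sets}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
Write $V=\{v_1,\dots,v_n\}$. Let $1\leq\ell\leq n$, and let $C$ be the identity map or one of the maps $A_j$, $B_j$. For a schedule $S$, let $\varphi_{\ell,C}(S)$ be the set $T\subseteq V\times\Z_p$ given by
\[
T^{v_i}=
\begin{cases}
I_* & \text{if } i<\ell,\\
C(S^{v_\ell}) & \text{if } i=\ell,\\
S^{v_i} & \text{if } i>\ell.
\end{cases}
\]
By Lemma~\ref{lem:one-set}~(a), $T$ is a schedule. Since $|I_*|=a\geq|S^{v_i}|$ for all $i$, Lemma~\ref{lem:one-set}~(b) gives $|T|\geq|S|-2$. Thus $\varphi_{\ell,C}$ is an order-preserving map $P_k\to P_{k-2}$.

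By Lemma~\ref{lem:one-set}~(c) and Lemma~\ref{lem:order}, the maps $\varphi_{\ell,\mathrm{id}}$ and $\varphi_{\ell,B_{a-1}}$ induce homotopic maps of order complexes. Moreover, $\varphi_{\ell,B_{a-1}}=\varphi_{\ell+1,\mathrm{id}}$ for $\ell<n$. Finally, $\varphi_{1,\mathrm{id}}$ is the inclusion, and $\varphi_{n,B_{a-1}}$ is the constant map with value $V\times I_*$.
\end{proof}

The group $\Z_p$ acts on schedules by rotating the circle, and it preserves each $P_k$. The homotopy above is not equivariant, but it suffices for building equivariant maps out of free complexes.

\begin{corollary}
\label{cor:outer}
If $p$ is a prime and $t\geq 0$, then there is a $\Z_p$-equivariant map $E_t\to\|P_{an-2t}\|$.
\end{corollary}

\begin{proof}
We map the $j$-skeleton of $E_t$ to $\|P_{an-2j}\|$ by induction on $j$. The poset $P_{an}$ contains $V\times I_*$, so we can map the vertices equivariantly. For $j\geq 1$, the boundary of a $j$-simplex is already mapped to $\|P_{an-2j+2}\|$. By Theorem~\ref{thm:sweep}, this map becomes nullhomotopic in $\|P_{an-2j}\|$, so it extends over the simplex. We do this for one simplex in each orbit and extend equivariantly.
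\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Product Theorem for Tverberg Points}
\label{sec:product}

This section contains the proofs of Theorems~\ref{thm:product} and~\ref{thm:main}, in three steps.
\begin{enumerate}
\item[\ref{sec:split}] We split each block of a schedule into $p$ disjoint faces. The resulting configuration space is $bp$-admissible, and the splitting can be done continuously over all sufficiently large schedules.
\item[\ref{sec:proof-product}] We combine this with Corollary~\ref{cor:outer} and Lemma~\ref{lem:BU-product} to obtain the product theorem.
\item[\ref{sec:arithmetic}] We round $r$ up to an integer with a large prime factor.
\end{enumerate}

\subsection{Splitting the Blocks}
\label{sec:split}

Let $p$ be an odd prime, let $2\leq b\leq p$, and put $G=\Z_p\times\Z_p$. In an element $(i,h)\in G$, the first coordinate names a block and the second names a face within that block. Let $V$ be the vertex set of $\sigma^N$, and consider the projection
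\[
\pi\colon V\times G\to V\times\Z_p,\qquad \pi(v,i,h)=(v,i).
\]
For a schedule $S$, let $X_S$ be the simplicial complex of all sets $\tau\subseteq\pi^{-1}(S)$ on which $\pi$ is injective. It is the join of $|S|$ discrete sets with $p$ elements each, so it is $(|S|-2)$-connected. If $S\subseteq T$, then $X_S\subseteq X_T$. An element $(i,h)\in G$ maps $X_S$ onto $X_{S+i}$, where $S+i$ is the rotated schedule. Hence
\[
X:=\bigcup_{S\text{ a schedule}}X_S
\]
is $G$-invariant.

\begin{lemma}
\label{lem:X-admissible}
The complex $X$ is $bp$-admissible.
\end{lemma}

\begin{proof}
Let $\tau$ be a simplex of $X_S$. We claim that the $bp$ faces $\tau_{(i,h)}$ with $0\leq i<b$ and $h\in\Z_p$ are pairwise disjoint. Suppose that $v$ lies in both $\tau_{(i,h)}$ and $\tau_{(i',h')}$, where $0\leq i,i'<b$. Then $i$ and $i'$ belong to the stable set $S^v$ and to a common window, so $i=i'$. Since $\pi$ is injective on $\tau$, it follows that $h=h'$.
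\end{proof}

\begin{lemma}[\textbf{Splitting Lemma}]
\label{lem:split}
Let $s\geq0$ and $k\geq s+1$, and let $G$ act on $\|P_k\|\times E_s$ factor by factor. Then there is a $G$-equivariant map
\[
\|P_k\|\times E_s\longrightarrow X.
\]
\end{lemma}

\begin{proof}
The cells of the domain are the products $c\times e$ of a chain $c=(S_0\subsetneq\dots\subsetneq S_j)$ in $P_k$ and a simplex $e$ of $E_s$.

We first check that $G$ permutes these cells freely. Since $p$ is prime, the only nonempty subset of $\Z_p$ preserved by a nontrivial rotation is $\Z_p$ itself, which is not stable because $b\geq 2$. So no nontrivial rotation fixes a nonempty schedule. A rotation that preserves a chain fixes each of its members, because they have different sizes. Thus $\Z_p$ permutes the chains in $P_k$ freely, and it also permutes the simplices of $E_s$ freely.

We construct the map by induction over the skeleta, subject to the condition that $c\times e$ is mapped into $X_{S_j}$, where $S_j$ is the largest member of $c$. This condition is compatible with the action of $G$. It can be met on the $0$-skeleton, because $X_S$ is nonempty for $S\in P_k$. For a cell of positive dimension, the induction hypothesis shows that its boundary is already mapped into $X_{S_j}$. Since the chain is strictly increasing,
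\[
\dim(c\times e)\leq j+s\leq j+|S_0|-1\leq|S_j|-1 .
\]
So the boundary of $c\times e$ is a sphere of dimension at most $|S_j|-2$. As $X_{S_j}$ is $(|S_j|-2)$-connected, the map extends over the cell within $X_{S_j}$. We do this for one cell in each orbit and extend equivariantly.
\end{proof}

\subsection{Proof of the Product Theorem}
\label{sec:proof-product}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Put $a=\lfloor p/b\rfloor$ and
\[
t=(p-1)(d+1),\qquad s=p(p-1)(d+1),\qquad
N=\Big\lfloor\frac{s+2t}{a}\Big\rfloor .
\]
Since $s+2t=(p-1)(p+2)(d+1)$, it suffices to show that every continuous map $f\colon\sigma^N\to\R^d$ has an $r$-Tverberg point for $r=bp$. Suppose that some $f$ has none.

The simplex $\sigma^N$ has $n=N+1$ vertices, and $an>s+2t$. Hence $k:=an-2t$ satisfies $k\geq s+1$. We obtain $G$-equivariant maps
\[
E_t\times E_s\ \longrightarrow\ \|P_k\|\times E_s\ \longrightarrow\ X\ \longrightarrow\ S\big(W_G^{\oplus(d+1)}\big).
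\]
The first is the product of the map from Corollary~\ref{cor:outer} with the identity of $E_s$. The second comes from Lemma~\ref{lem:split}, and the third from Lemmas~\ref{lem:X-admissible} and~\ref{lem:test}. Their composition contradicts Lemma~\ref{lem:BU-product} for $m=d+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
For $b=1$, both parts follow from $N_p(d)=(p-1)(d+1)$. Let $b\geq2$. Either hypothesis gives $p>b$, so $p$ is odd, and we can write $p=ab+j$ with $a=\lfloor p/b\rfloor$ and $1\leq j\leq b-1$. From the identity $(p-1)(p+2)=(p-j)(p+j+1)+(j-1)(j+2)$ we get
\begin{equation}
\label{eq:factor}
\frac{(p-1)(p+2)}{a}=b\left(p+j+1+\frac{(j-1)(j+2)}{p-j}\right).
\end{equation}
For $j=1$, the right-hand side is $bp+2b$, which proves (b). If $p\geq b^2$, then
\[
(j-1)(j+2)\leq b^2-b-2<p-j .
\]
Hence the right-hand side of \eqref{eq:factor} is at most $b(p+j+2)\leq bp+b^2+b$, which proves (a).
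\end{proof}

\subsection{Rounding Up to an Integer with a Large Prime Factor}
\label{sec:arithmetic}

We use two results from analytic number theory.

\begin{theorem}[\textbf{Matom\"aki--Ter\"av\"ainen} {\cite[Thm.~1.1]{MT}}]
\label{thm:MT}
There is a constant $\delta>0$ such that, for all but $O(R/\log^\delta R)$ integers $x\in[2,R]$, the interval $(x,\,x+\log^{2.1}x]$ contains a product $p_1p_2$ of two primes with $p_1\leq\log^{1.1}x$.
\end{theorem}

\begin{theorem}[\textbf{Merikoski} {\cite[Thm.~1]{Merikoski}}]
\label{thm:Merikoski}
For all sufficiently large $x$, the interval $[x,\,x+\sqrt x\,\log^{1.39}x]$ contains an integer with a prime factor greater than $x^{18/19}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r\leq r'$, then every $r'$-Tverberg point is an $r$-Tverberg point, so $N_r(d)\leq N_{r'}(d)$. In both parts we may assume that $r$ exceeds an absolute constant.

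(a) Suppose that $x=r$ is not exceptional in Theorem~\ref{thm:MT}, and put $b=p_1$ and $p=p_2$. Then $p>r/\log^{1.1}r\geq b^2$. By Corollary~\ref{cor:product}~(a),
\[
\frac{N_r(d)}{d+1}\leq bp+b^2+b\leq r+\log^{2.1}r+\log^{2.2}r+\log^{1.1}r\leq r+2\log^{2.2}r .
\]

(b) By Theorem~\ref{thm:Merikoski}, there are a prime $p>r^{18/19}$ and an integer $b\geq1$ with $r\leq bp\leq r+\sqrt r\,\log^{1.39}r$. Then $b\leq2r^{1/19}$, so $p\geq b^2$. By Corollary~\ref{cor:product}~(a),
\[
\frac{N_r(d)}{d+1}\leq r+\sqrt r\,\log^{1.39}r+6r^{2/19}\leq r+2\sqrt r\,\log^{1.39}r . \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples to the Blagojevi\'c--Frick--Ziegler Conjecture}
\label{sec:BFZ}

In this section we prove Theorem~\ref{thm:minus-two}. The bound \eqref{eq:old} for $q=r+1$ is obtained by finding $r+1$ pairwise disjoint faces and discarding one. The discarded face, however, need not be disjoint from the others. We therefore use the space of all $(r+1)$-tuples of faces among which some $r$ are pairwise disjoint. Its first possibly nonzero homology group turns out to consist of alternating tensors on an $r$-dimensional vector space, and so it vanishes when there are enough vertices.

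\subsection{Configurations with One Unconstrained Face}
\label{sec:Y}

Let $r\geq 2$ and $r+1=p^\ell$, where $p$ is a prime, and put $G=(\Z_p)^\ell$. Let $V$ be the vertex set of $\sigma^N$, and let $n=|V|=N+1$. For $g\in G$, define the simplicial complex
\[
Y_g:=\{\tau\subseteq V\times G\mid \text{the faces }\tau_h,\ h\in G\setminus\{g\},\text{ are pairwise disjoint}\},
\]
and put $Y:=\bigcup_{g\in G}Y_g$. The complex $Y$ is $G$-invariant and $r$-admissible.

For $\tau\subseteq V\times G$ and $v\in V$, write $\tau^v:=\{h\in G\mid (v,h)\in\tau\}$. Then $\tau\in Y_g$ if and only if $|\tau^v\setminus\{g\}|\leq1$ for every $v$. This condition involves each vertex separately, which gives the following descriptions.
\begin{enumerate}[label=\textup{(Y\arabic*)}]
\item\label{Y1} $Y_g$ is the $n$-fold join of the star with vertex set $G$ and center $g$. In particular, it is contractible.
\item\label{Y2} For $g\neq h$, the intersection $Y_{gh}:=Y_g\cap Y_h$ is the $n$-fold join of the graph with vertex set $G$ whose only edge is $\{g,h\}$.
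\item\label{Y3} Any three distinct $Y_g$ intersect in $D:=G^{*n}$, the $n$-fold join of the discrete set $G$. This is the usual deleted join.
\end{enumerate}

\subsection{The Homology of the Configuration Space}
\label{sec:homology}

All homology in this subsection is with coefficients in $\F_p$. Let $\F_p[G]$ be the vector space with basis $[g]$, $g\in G$. Let $U=\rH_0(G)\subset\F_p[G]$ be the subspace of vectors with coefficient sum zero; it has dimension $r$. For $g\neq h$, put $\alpha_{gh}:=[g]-[h]\in U$, and let
\[
K_{gh}:=\ker\big(U^{\otimes n}\to(U/\langle\alpha_{gh}\rangle)^{\otimes n}\big).
\]
This subspace is spanned by the pure tensors that have $\alpha_{gh}$ as one of their factors. Finally, put
\[
M:=\sum_{g\neq h}K_{gh}\otimes\alpha_{gh}\ \subseteq\ U^{\otimes(n+1)} .
\]

\begin{lemma}
\label{lem:homology}
We have $\rH_i(Y)=0$ for $i<n$, and $\rH_n(Y)\cong U^{\otimes(n+1)}/M$.
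\end{lemma}

\begin{proof}
By \eqref{eq:join}, \ref{Y2}, and \ref{Y3}, the reduced homology of $D$ and of $Y_{gh}$ is concentrated in degree $n-1$. In that degree, the inclusion $D\subset Y_{gh}$ induces the surjection $U^{\otimes n}\to(U/\langle\alpha_{gh}\rangle)^{\otimes n}$. Together with \ref{Y1}, the long exact sequences of the pairs $(Y_g,D)$ and $(Y_{gh},D)$ show that their homology is concentrated in degree $n$, and that the connecting homomorphisms give isomorphisms
\[
H_n(Y_g,D)\cong U^{\otimes n},\qquad H_n(Y_{gh},D)\cong K_{gh}.
\]
By naturality, the map $H_n(Y_{gh},D)\to H_n(Y_g,D)$ corresponds to the inclusion $K_{gh}\subseteq U^{\otimes n}$.

Fix a linear order on $G$. By \ref{Y3}, a simplex of $Y$ that is not in $D$ belongs to exactly one or exactly two of the $Y_g$. So there is a short exact sequence of relative simplicial chain complexes
\[
0\to\bigoplus_{g<h}C_*(Y_{gh},D)\to\bigoplus_{g}C_*(Y_g,D)\to C_*(Y,D)\to0 .
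\]
Here the first map sends $c\in C_*(Y_{gh},D)$ to $c$ in the summand $g$ and to $-c$ in the summand $h$, and the second map is the sum. Identify $\bigoplus_gH_n(Y_g,D)$ with $U^{\otimes n}\otimes\F_p[G]$. The associated long exact sequence then shows that $H_i(Y,D)=0$ for $i<n$ and
\[
H_n(Y,D)\cong\big(U^{\otimes n}\otimes\F_p[G]\big)/M .
\]

The connecting homomorphism $H_n(Y,D)\to\rH_{n-1}(D)=U^{\otimes n}$ sends the class of $z\otimes[g]$ to $z$. It is surjective, and its kernel is $(U^{\otimes n}\otimes U)/M$. Since $\rH_i(D)=0$ for $i\neq n-1$, the lemma follows from the long exact sequence of the pair $(Y,D)$.
\end{proof}

\begin{proposition}
\label{prop:acyclic}
If $n\geq r$, then $\rH_i(Y)=0$ for all $i\leq n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:homology}, we must show that $M=U^{\otimes(n+1)}$. By definition, $M$ contains every pure tensor in which the same vector $\alpha_{gh}$ occurs both in the last position and in some other position.

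The $r$ vectors $\beta_g:=\alpha_{g0}$, $g\neq0$, form a basis of $U$. For distinct $g,h\neq 0$ we have
\[
\beta_g\otimes\beta_h+\beta_h\otimes\beta_g
=\alpha_{g0}\otimes\alpha_{g0}+\alpha_{h0}\otimes\alpha_{h0}-\alpha_{gh}\otimes\alpha_{gh}.
\]
Therefore the basis tensors $\beta_{g_1}\otimes\dots\otimes\beta_{g_{n+1}}$ obey two rules modulo $M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the last factor equals another factor, then the tensor is zero.
\item Exchanging the last factor with a different factor changes the sign of the tensor.
\end{enumerate}
Since $n+1>r$, every basis tensor has a repeated factor. If the last factor is repeated, the tensor is zero by (i). Otherwise we use (ii) to move one copy of a repeated factor to the last position, and then apply (i).
\end{proof}

\subsection{Proof of the Upper Bound}
\label{sec:proof-minus-two}

\begin{proof}[Proof of Theorem~\ref{thm:minus-two}]
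Let $N=r(d+1)-2$, so that $n=r(d+1)-1$. Since $d\geq1$, we have $n\geq r$. Suppose that $f\colon\sigma^N\to\R^d$ is continuous and has no $r$-Tverberg point. As $Y$ is $r$-admissible, Lemma~\ref{lem:test} gives a $G$-equivariant map
\[
Y\to S\big(W_G^{\oplus(d+1)}\big).
\]
The target is a sphere of dimension $r(d+1)-1=n$ on which $G$ acts orthogonally and without a common fixed point. By Proposition~\ref{prop:acyclic}, $\rH_i(Y;\F_p)=0$ for all $i\leq n$. This contradicts Lemma~\ref{lem:volovikov}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
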